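# Decode-and-Forward Achieves the Capacity of Nearly Degraded Multiple-Relay Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multihop decode-and-forward (DF) rate is the capacity of a physically degraded relay network. Almost any perturbation of the channel destroys physical degradedness, and with it the cut-set proof of the converse. This paper shows that the capacity formula nevertheless survives. For any number of relays, DF is exactly optimal on a full neighborhood of every degraded discrete memoryless network that satisfies two nondegeneracy conditions and whose destination is a bottleneck. DF is also optimal on open sets around certain networks with independent noises. These sets contain networks whose capacity is strictly below the cut-set bound. The proof rests on a new upper bound that is valid for almost every network. It allows the correlation among the receivers' noises to be replaced by a less favorable one, at a price linear in the amount of noise that the relays forward to the destination.

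## I. Introduction

In a relay network, a source sends a message to a destination while $K$ other terminals listen and transmit on its behalf. We label the source $0$, the relays $1,\dots,K$, and the destination $K+1$. Terminal $j$ sends $X_j$, terminal $k$ observes $Y_k$, and the memoryless channel is $W(y_1,\dots,y_{K+1}|x_0,\dots,x_K)$. Links may point in any direction, and the noises may be correlated.

The capacity is unknown even for the single-relay channel of van der Meulen [1]. Cover and El Gamal [2] showed that decode-and-forward (DF) is optimal when that channel is physically degraded. Xie and Kumar [3] extended the result to any number of relays using the multihop protocol (see also [4]). Razaghi and Yu [5] introduced parity forwarding, which can exceed the multihop rate, and gave other degradedness conditions under which it meets the cut-set bound.

These capacity theorems assume exact Markov chains, so they concern sets of channels of measure zero. Outside those sets the downstream terminals jointly know something that no single relay knows. The cut-set bound credits this knowledge in full, and compression-based schemes [2], [6] can exploit some of it. One might therefore expect DF to lose its optimality as soon as the channel is perturbed.

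This paper shows that DF remains exactly optimal. The main results, for any number of relays, are as follows.

- Under two nondegeneracy conditions, a degraded network whose destination is a bottleneck has a neighborhood, in the space of all networks, on which the capacity is the multihop rate (Theorem 3). For one relay, this covers almost every degraded channel with $|\mathcal Y_1|\ge|\mathcal X_0|$.
- The same holds near certain networks that are only stochastically degraded, including networks with independent noises (Theorem 4).
- For almost every network in which both the destination's cut and the remaining cuts matter, the cut-set bound is not achievable (Theorem 5).

To our knowledge, these are the first open sets of discrete memoryless relay networks whose capacity is known and lies below the cut-set bound.

The idea is that a relay can exploit noise correlation only by forwarding its own noise. If noise reaches the destination at rate $s$, the destination's cut loses exactly $s$. We show that replacing the correlation by any other, at distance $\varepsilon$, costs only $O(\sqrt\varepsilon)\,s$ in the other cuts (Theorem 1). For small $\varepsilon$, forwarding noise is thus a net loss.

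The closest earlier converses treat a single relay. Aleksic, Razaghi and Yu [7] found a special class with capacity below the cut-set bound. The bounds of [8], [9] use the randomness of the relay's message given the source codeword. El Gamal, Gohari and Nair [10] subtract a related penalty from the destination's cut and improve the cut-set bound for broad classes of channels. Steinberg [11] proves that DF is optimal for some nondegraded primitive relay channels, in a regime where the cut-set bound is tight. The general characterization proposed in [12] fails on an example given in [13].

Two of our tools have precedents. Choosing the least favorable correlation is Sato's argument for broadcast channels [14]. Hadar, Liu, Polyanskiy and Shayevitz [15] showed, for two parties with binary or Gaussian samples, that a short conversation is insensitive to the correlation of the samples. Section III is a multiparty counterpart of that result, and it borrows their use of product-form likelihoods.

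Section II fixes the model. Section III proves the inequality that changes the correlation over a block. Section IV derives the upper bound, Section V gives the capacity results and examples, and Section VI concludes.

## II. Decode-and-Forward and Noise Correlation

### A. The Network

All alphabets are finite and have at least two letters. Logarithms are natural. A superscript $t$ denotes time, and boldface denotes a block of length $n$. We write $x=(x_0,\dots,x_K)$, $x_{<k}=(x_0,\dots,x_{k-1})$ and $x_{\ge k}=(x_k,\dots,x_K)$, and similarly for outputs. The marginal channels to terminal $k$ and to a set $B$ of terminals are $W_k$ and $W_B$. A channel is *positive* if all its entries are positive.

The source encodes a uniform message $M\in\mathcal M$, and relay $j$ sends $X_j^t=\varphi_j^t(Y_j^{<t})$. A rate $R$ is achievable if there are codes with $\liminf n^{-1}\log|\mathcal M|\ge R$ and vanishing average error probability $P_e$. The largest achievable rate is the capacity $C$.

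**Definition 1 (Regular Network).** A network is *regular* if it is positive and, for some $\delta>0$, the distributions $W_{K+1}(\cdot|x)$ and $W_{K+1}(\cdot|x')$ are at total variation distance at least $\delta$ whenever $x\ne x'$ and $x_0=x_0'$.

Regular networks form an open set of full measure.

### B. The Multihop Rate and the Cut-Set Bound

For an input distribution $p(x)$, let
$$I_k(p)=I(X_{<k};Y_k|X_{\ge k}),\qquad R_{\rm DF}=\max_p\min_{1\le k\le K+1}I_k(p).$$
The rate $R_{\rm DF}$ is achievable in every network [3]. It depends only on the marginals $W_k$.

A *cut* is a set $\Omega\subseteq\{0,\dots,K\}$ containing $0$, and $\bar\Omega$ denotes the remaining terminals. Its value is $I_\Omega(p)=I(X_\Omega;Y_{\bar\Omega}|X_{\bar\Omega})$. The cut-set bound [16] is $C\le C_{\rm cut}=\max_p\min_\Omega I_\Omega(p)$. The *destination's cut* $\{0,\dots,K\}$ has value $I_{K+1}(p)$, and the others are called *inner* cuts. All the $I_k$ and $I_\Omega$ are concave in $p$ and continuous in $(p,W)$.

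**Definition 2 (Degradedness).** A network is *degraded at $k$* if, for some channel $T_k$,
$$W(y_{\ge k}|x)=W_k(y_k|x)\,T_k(y_{>k}|y_k,x_{\ge k}).$$
It is *physically degraded* if this holds for $k=1,\dots,K$.

For physically degraded networks, $R_{\rm DF}=C=C_{\rm cut}$ [3].

**Definition 3 (Recoupling).** A network $W'$ is a *recoupling* of $W$ if $W'_k=W_k$ for every $k$. Its distance from $W$ is $\max_x\|W'(\cdot|x)-W(\cdot|x)\|_1$.

Recoupling leaves the capacity of a broadcast channel unchanged. It can change the capacity of a relay network, because the relays' inputs depend on their noises.

### C. Two Elementary Inequalities

**Lemma 1.** *Let $X$ be the input and $Y$ the output of a channel $V$, and let $e=1-\max_x\Pr(X=x)$. If the rows of $V$ are at pairwise total variation distance at least $\delta$, then $I(X;Y)\ge\delta^2e/2$. If all entries are at least $v$, then $I(X;Y)\le e\log(1/v)$.*

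*Proof.* Let $X'$ be an independent copy of $X$. The triangle and Pinsker inequalities give
$$\delta^2e\le\mathbb E\,{\rm TV}(V_X,V_{X'})^2\le4\,\mathbb E\,{\rm TV}(V_X,P_Y)^2\le2I(X;Y).$$
For the second claim, use $I(X;Y)\le\mathbb E D(V_X\|V_z)$ with $z$ the most likely input. ∎

The next lemma is a form of Han's inequality [17]. Let $(Y^1,\dots,Y^n)\sim\gamma$, and let $\mu=\bigotimes_t\mu^t$ be a positive product distribution. Write $\gamma^S$ for the marginal on $S$. Write $D(\gamma^{t|S}\|\mu^t)$ for the average divergence, from $\mu^t$, of the law of $Y^t$ given $Y^S$.

**Lemma 2.** *If $S$ contains each index independently with probability $\rho<1$, then*
$$\mathbb E D(\gamma^S\|\mu^S)\le\rho D(\gamma\|\mu),\qquad g(\rho):=\sum_t\mathbb E D(\gamma^{t|S\setminus t}\|\mu^t)\le\frac{D(\gamma\|\mu)}{1-\rho}.$$

*Proof.* Give the indices independent uniform arrival times in $[0,1]$, and apply the chain rule in order of arrival. This yields $\mathbb E D(\gamma^S\|\mu^S)=\int_0^\rho g$ and $D(\gamma\|\mu)=\int_0^1g$. By convexity of divergence, $g$ is nonnegative and nondecreasing. Both claims follow. ∎

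## III. Recoupling a Block of Observations

Consider $r$ receivers with joint output alphabet $\mathcal Y=\mathcal Y_1\times\dots\times\mathcal Y_r$. A function on $\mathcal Y$ is *additive* if it is a sum of functions of one coordinate each. The difference of two distributions with equal marginals annihilates additive functions. Its effect on a product function close to $1$ is therefore of second order.

**Lemma 3.** *Let $P\ge w>0$ be a distribution on $\mathcal Y$, and let $\Delta$ be a signed measure whose one-coordinate marginals vanish. If $q=PH$ is a distribution with $H(y)=\prod_jh_j(y_j)$, then*
$$\Big|\sum_y\Delta(y)H(y)\Big|\le3^{r+1}w^{-2}\|\Delta\|_1D(q\|P).$$

*Proof.* Let $\sigma=\max|H-1|$. Pinsker's inequality gives $\sigma^2\le D(q\|P)/(2w^2)$. It thus suffices to find an additive function within $6\cdot3^r\sigma^2$ of $H$. If $\sigma>1/2$, take the constant $1$. Otherwise fix a point $y^\circ$ and write
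$$H(y)=H(y^\circ)\prod_j(1+\zeta_j(y_j)),\qquad 1+\zeta_j(y_j)=\frac{H(y_j,y^\circ_{-j})}{H(y^\circ)}.$$
Here $H(y^\circ)\le3/2$ and $|\zeta_j|\le4\sigma$. When the product is expanded, the terms of degree at least two total at most $4\cdot3^r\sigma^2$ in absolute value. The other terms are additive. ∎

Now fix arbitrary distributions $\nu_j$ on $\mathcal Y_j^n$, $j=1,\dots,r$. For a positive distribution $\mu$ on $\mathcal Y^n$, define
$$\Phi(\mu)=\min\{D(\gamma\|\mu):\ \gamma\text{ has marginals }\nu_1,\dots,\nu_r\}.$$
The minimizer has the form
$$\gamma(\mathbf y)=\mu(\mathbf y)\prod_jg_j(\mathbf y_j),\qquad g_j\ge0, \tag{1}$$
as in [18]. Indeed, $\bigotimes_j\nu_j$ is feasible and is positive on the product of the supports. The minimizer is then positive there too, and Lagrange multipliers give (1).

**Lemma 4 (Recoupling Lemma).** *For $t=1,\dots,n$, let $P_0^t,P_1^t\ge w>0$ be distributions on $\mathcal Y$ with equal one-coordinate marginals and $\|P_1^t-P_0^t\|_1\le\varepsilon$. Then*
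$$\Phi\Big(\bigotimes_tP_1^t\Big)\le\exp(3^{r+1}\varepsilon/w^3)\;\Phi\Big(\bigotimes_tP_0^t\Big).$$

*Proof.* Put $\Delta^t=P_1^t-P_0^t$, $P_\tau^t=P_0^t+\tau\Delta^t$ and $\mu_\tau=\bigotimes_tP_\tau^t$. The function $\phi(\tau)=\Phi(\mu_\tau)$ is Lipschitz. Fix $\tau$, and let $\gamma$ be the minimizer for $\mu_\tau$. Since $\gamma$ remains feasible when $\tau$ changes, the upper right derivative of $\phi$ satisfies
$$D^+\phi(\tau)\le-\sum_t\mathbb E_\gamma\frac{\Delta^t(Y^t)}{P_\tau^t(Y^t)}. \tag{2}$$

Draw $\mathbf Y\sim\gamma$. Independently for each $t$, erase $Y^t$ with probability $w/P_\tau^t(Y^t)$, and call the result $O^t$. Let $q^t$ be the law of $Y^t$ given $O^{-t}=(O^{t'})_{t'\ne t}$.

At an erased time $t'$, the product of $P_\tau^{t'}(y)$ and the erasure probability equals $w$ for every $y$. Summing (1) over the erased symbols therefore factors across receivers, and
$$q^t(y)=P_\tau^t(y)\prod_jh_j(y_j)$$
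for some functions $h_j$ that depend on $O^{-t}$. Conditioning on $O^{-t}$ in (2) and applying Lemma 3 gives
$$D^+\phi(\tau)\le3^{r+1}w^{-2}\varepsilon\sum_t\mathbb E D(q^t\|P_\tau^t).$$

Every letter is erased with probability at least $w$. Hence $O^{-t}$ can be produced by keeping each symbol independently with probability $1-w$ and then erasing further. By convexity and Lemma 2, the last sum is at most $D(\gamma\|\mu_\tau)/w=\phi(\tau)/w$. Thus $D^+\phi\le3^{r+1}\varepsilon w^{-3}\phi$, and Grönwall's inequality completes the proof. ∎

The constant in Lemma 4 does not depend on $n$.

## IV. The Multirelay Converse

### A. Mathematical Formulation

Let $W$ be regular, and fix a code of length $n$. Let $p$ be the time average of the laws of $X^t$, and define the *forwarded noise*
$$s=\frac1n\sum_tI(X^t;Y_{K+1}^t|M,Y_{K+1}^{<t}).$$
It vanishes when all relay inputs are functions of the message. The chain rule gives
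$$I(M;\mathbf Y_{K+1})=\sum_tI(X^t;Y_{K+1}^t|Y_{K+1}^{<t})-ns.$$
By Fano's inequality and concavity,
$$(1-P_e)\log|\mathcal M|-\log2\le n\big(I_{K+1}(p)-s\big). \tag{3}$$

**Definition 4 (Admissible Pair).** A pair $(W',Q)$ is *admissible* for a cut $\Omega$ if $W'$ is a positive recoupling of $W$, $Q(y_{\bar\Omega}|x_{\bar\Omega})$ is a positive channel, and
$$\iota(x,y):=\log\frac{W'_{\bar\Omega}(y_{\bar\Omega}|x)}{Q(y_{\bar\Omega}|x_{\bar\Omega})}=\sum_{l\in\bar\Omega}\psi_l(x,y_l) \tag{4}$$
for some functions $\psi_l$.

Fix an admissible pair. Let $w>0$ be a lower bound on the entries of $W$, $W'$ and $Q$, and let $\varepsilon$ bound the distance between $W$ and $W'$. Put $L=\log(1/w)$, so that $|\iota|\le L$. We may assume $|\psi_l|\le2L$, by taking
$$\psi_l(x,y_l)=\iota(x,y_l,y_{-l}^\circ)-(1-1/|\bar\Omega|)\,\iota(x,y^\circ)$$
for a fixed $y^\circ$.

The argument has four steps. We represent the relays' activity by a transcript of small information content. We then recouple the receivers given that transcript, check that the input statistics hardly change, and disconnect the cut.

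### B. The Transcript

Define $\eta$ by $\big(\frac{1+\eta}{1-\eta}\big)^K=1+w/2$, so that $\eta\le1/5$. Let
$$N_j(u_j|x_j)=(1-\eta)\mathbb 1\{u_j=x_j\}+\frac{\eta}{|\mathcal X_j|},\qquad N(u|x)=\mathbb 1\{u_0=x_0\}\prod_{j=1}^KN_j(u_j|x_j).$$
If $\Pi_j$ is the stochastic matrix with uniform rows, then $N_j^{-1}=\mathrm{Id}+\frac\eta{1-\eta}(\mathrm{Id}-\Pi_j)$. In the maximum absolute row sum norm, therefore, $\|N^{-1}-\mathrm{Id}\|\le w/2$, and any tensor product of the matrices $N_j^{-1}$ has norm at most $2$.

It follows that $V=N^{-1}W$ and $V'=N^{-1}W'$ are channels with entries at least $w/2$. They are recouplings of each other at distance at most $2\varepsilon$.

We realize each use of $W$ as $X^t\to U^t\to Y^t$, through $N$ and then $V$, and call $\mathbf U$ the *transcript*. On the event $\mathbf u_0=\mathbf x_0(m)$, the joint law is
$$P(m,\mathbf u,\mathbf y)=\frac1{|\mathcal M|}F_{\mathbf u}(\mathbf y)\,\mu_{\mathbf u}(\mathbf y), \tag{5}$$
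where
$$\mu_{\mathbf u}(\mathbf y)=\prod_tV(y^t|u^t),\qquad F_{\mathbf u}(\mathbf y)=\prod_{j=1}^K\prod_tN_j\big(u_j^t\,\big|\,\varphi_j^t(y_j^{<t})\big).$$
Each factor of $F_{\mathbf u}$ involves the observations of one relay only. Let $\nu$ be the law of $\mathbf Y$ given $(M,\mathbf U)$, and set
$$J=\mathbb E D(\nu\|\mu_{\mathbf U})=\mathbb E\log\frac{F_{\mathbf U}(\mathbf Y)}{P(\mathbf U|M)}=\sum_tI(X^t;U^t|M,U^{<t}). \tag{6}$$

**Lemma 5.** *With $v=\prod_{j=1}^K\eta/|\mathcal X_j|$ and $A=4\log(1/v)/(w\delta^2)$, we have $J\le Ans$.*

*Proof.* Let $\nu_{K+1}$ and $\mu_{\mathbf u,K+1}$ be the destination's marginals. We have
$$P(\mathbf u,\mathbf y_{K+1}|m)=\mu_{\mathbf u,K+1}(\mathbf y_{K+1})\prod_tP(u^t|m,u^{<t},y_{K+1}^{<t}).$$
Together with (6), this gives
$$\begin{aligned}J-\mathbb E D(\nu_{K+1}\|\mu_{\mathbf U,K+1})&=\sum_tI(X^t;U^t|M,U^{<t},Y_{K+1}^{<t})\\&\overset{(a)}\le\sum_tI(X^t;U^t|M,Y_{K+1}^{<t})\overset{(b)}\le\frac{2\log(1/v)}{\delta^2}\,ns.\end{aligned}$$
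Here (a) holds because $U^t$ depends on the past and on $M$ only through $X^t$. For (b), condition on $(M,Y_{K+1}^{<t})$, which fixes $X_0^t$. Then apply the upper bound of Lemma 1 to $N$ and the lower bound to $W_{K+1}$.

The function $F_{\mathbf u}$ does not involve $\mathbf y_{K+1}$. Under both $\nu$ and $\mu_{\mathbf u}$, the destination's output is therefore generated from the relays' outputs by the same memoryless channel. Its entries are at least $w/2$, so at each time it ignores its input with probability $w/2$. Data processing and Lemma 2 give
$$D(\nu_{K+1}\|\mu_{\mathbf u,K+1})\le(1-w/2)\,D(\nu\|\mu_{\mathbf u}).$$
Combining the two bounds proves the lemma. ∎

Let $Z^t$ be a most likely value of $X^t$ given $(M,U^{<t})$ under $P$. Then $Z_0^t=X_0^t$. Distinct rows of $N$ are at total variation distance at least $1-\eta$, so Lemma 1 and (6) give
$$\sum_tP(X^t\ne Z^t)\le4J. \tag{7}$$

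### C. Recoupling the Receivers

Let $P'$ be the law obtained by running the same code on $W'$. It is given by (5) with $\mu'_{\mathbf u}=\bigotimes_tV'(\cdot|u^t)$ in place of $\mu_{\mathbf u}$. Put
$$\beta=\exp(16\cdot3^{K+2}\varepsilon/w^3)-1.$$
For each $(m,\mathbf u)$, Lemma 4 provides a distribution $\hat\nu$ with the same $K+1$ receiver marginals as $\nu$ and with
$$D(\hat\nu\|\mu'_{\mathbf u})\le(1+\beta)D(\nu\|\mu_{\mathbf u}).$$

Define $\hat P(m,\mathbf u,\mathbf y)=P(m,\mathbf u)\hat\nu(\mathbf y)$. Under $\hat P$, let $X^t$ and $Z^t$ be the same functions of $(M,\mathbf U,\mathbf Y)$ as before. By construction,
$$(M,\mathbf U,\mathbf Y_l)\text{ has the same law under }\hat P\text{ and }P,\text{ for each }l. \tag{8}$$
In particular, the error probability is unchanged. The mean of $\log F_{\mathbf U}(\mathbf Y)$ is also unchanged, since this quantity is a sum over relays. By (6),
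$$D(\hat P\|P')=\mathbb E D(\hat\nu\|\mu'_{\mathbf U})-J\le\beta J. \tag{9}$$

### D. Input Statistics

Property (8) concerns one terminal at a time, whereas $\iota$ involves all the inputs. The next lemma controls the difference.

**Lemma 6.**
$$\Big|(\mathbb E_{\hat P}-\mathbb E_P)\sum_t\iota(X^t,Y^t)\Big|\le12(K+1)(2K+1)L\sqrt{K\beta}\,J.$$

*Proof.* Let $\theta(z,x,u,y)=\sum_tP\big((Z^t,X^t,U^t,Y^t)=(z,x,u,y)\big)$, and define $\hat\theta$ in the same way from $\hat P$. Omitted arguments are summed out. We have $\theta(z,x,u,y)=\theta(z,x)N(u|x)V(y|u)$. Write
$$\hat\theta(z,x,u,y)=\hat\theta(z,x)N(u|x)V'(y|u)+e(z,x,u,y).$$

The chain rule for (9) and convexity give
$$\sum_{z,x}\hat\theta(z,x)\,D\big(\hat\theta(\cdot,\cdot|z,x)\,\big\|\,N(\cdot|x)V'\big)\le\beta J.$$
The event $X_j^t\ne Z_j^t$ is determined by $(M,\mathbf U,\mathbf Y_j)$. By (7), (8) and a union bound, $\sum_{z\ne x}\hat\theta(z,x)\le4KJ$. The Pinsker and Cauchy–Schwarz inequalities now yield
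$$\sum_{z\ne x}\sum_{u,y}|e(z,x,u,y)|\le\sqrt{2\cdot4KJ\cdot\beta J}\le\xi:=3\sqrt{K\beta}\,J. \tag{10}$$

Fix a relay $j$, a vector $z$, and a letter $x_j\ne z_j$. By (8), $\hat\theta(z,x_j,u)=\theta(z,x_j,u)$. Summing over $u_j$ gives, for every $u_{-j}$,
$$\sum_{x_{-j}}(\hat\theta-\theta)(z,x)\,N_{-j}(u_{-j}|x_{-j})=-\sum_{x_{-j},u_j,y}e(z,x,u,y),$$
where $N_{-j}$ is $N$ without its $j$th factor. Invert $N_{-j}$, whose inverse has norm at most $2$. Then sum over $z$, $x_j\neq z_j$ and $j$, and use (10), to get
$$\sum_{z\ne x}|(\hat\theta-\theta)(z,x)|\le2K\xi.$$
Since $W'_l=W_l$, it follows that for each receiver $l$,
$$\sum_{z\ne x}\sum_{y_l}|(\hat\theta-\theta)(z,x,y_l)|\le(2K+1)\xi.$$

Finally, (8) gives $\hat\theta(z,y_l)=\theta(z,y_l)$. Therefore
$$\sum_{z,x,y_l}(\hat\theta-\theta)\,\psi_l(x,y_l)=\sum_{z,x,y_l}(\hat\theta-\theta)\,\big[\psi_l(x,y_l)-\psi_l(z,y_l)\big].$$
The bracket vanishes when $x=z$ and is at most $4L$ in absolute value. Summing over $l\in\bar\Omega$ proves the lemma. ∎

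### E. Disconnecting the Cut

Let $P''$ be the law of $(M,\mathbf Y)$ when the code is run on the network
$$W''(y|x)=Q(y_{\bar\Omega}|x_{\bar\Omega})\,W'(y_\Omega|y_{\bar\Omega},x),$$
where $y_\Omega$ denotes the outputs of the relays in $\Omega$. In this network the terminals in $\bar\Omega$ are influenced only by their own inputs. Their outputs are thus independent of $M$, and decoding succeeds with probability $1/|\mathcal M|$ at most. Under $\hat P$ it succeeds with probability $1-P_e$. Data processing gives
$$(1-P_e)\log|\mathcal M|-\log2\le D(\hat P_{M\mathbf Y}\|P'')\le D(\hat P\|P')+\mathbb E_{\hat P}\sum_t\iota(X^t,Y^t). \tag{11}$$

Because $\iota$ is additive and $W'$ is a recoupling of $W$,
$$\mathbb E_P\sum_t\iota(X^t,Y^t)=n\sum_xp(x)\,D\big(W'_{\bar\Omega}(\cdot|x)\,\big\|\,Q(\cdot|x_{\bar\Omega})\big).$$
By (9) and Lemmas 5 and 6, the right side of (11) exceeds this quantity by at most $n\kappa s$, where
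$$\kappa=\kappa(\varepsilon,w,\delta)=A\Big[\beta+12(K+1)(2K+1)L\sqrt{K\beta}\Big]. \tag{12}$$

The pair $(p,s)$ depends on the code and on $W$, but not on $\Omega$, $W'$ or $Q$. It lies in a compact set, and $p$ is the distribution that appears in the usual proof of the cut-set bound. Passing to a convergent subsequence of codes in (3) and (11) proves the following theorem.

**Theorem 1 (Upper Bound by Recoupling).** *Let $W$ be a regular network and let $R$ be achievable. There exist $p$ and $s\ge0$ such that $R\le\min_\Omega I_\Omega(p)$,*
$$R\le I_{K+1}(p)-s,$$
*and, for every cut $\Omega$ and every admissible pair $(W',Q)$,*
$$R\le\sum_xp(x)\,D\big(W'_{\bar\Omega}(\cdot|x)\,\big\|\,Q(\cdot|x_{\bar\Omega})\big)+\kappa s.$$
*The constant $\kappa$ is given by (12). For fixed alphabets, $w$ and $\delta$, it is $O(\sqrt\varepsilon)$ as $\varepsilon\to0$.*

Every positive $Q$ belongs to an admissible pair. To see this, let $\gamma_x$ minimize $D(\gamma\|Q(\cdot|x_{\bar\Omega}))$ over the couplings $\gamma$ of $W_l(\cdot|x)$, $l\in\bar\Omega$. By (1) with $n=1$, the network
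$$W'(y|x)=\gamma_x(y_{\bar\Omega})\,W(y_\Omega|x) \tag{13}$$
is positive and satisfies (4). Theorem 1 is thus a version of Sato's bound for terminals that interact.

## V. Capacity Results and Examples

### A. Networks with Degraded Recouplings

**Theorem 2.** *Let $W$ be regular. Suppose that for each $k\le K$ it has a positive recoupling $W^{(k)}$ that is degraded at $k$. Let $w>0$ bound the entries of all these networks from below, let $\varepsilon$ bound their distances from $W$, and put $\kappa=\kappa(\varepsilon,w,\delta)$. For an input distribution $p_0$, let*
$$a=\min_{k\le K}I_k(p_0)-R_{\rm DF},\qquad b=R_{\rm DF}-I_{K+1}(p_0).$$
*If some $p_0$ gives $a>0$ and $\kappa b\le a$, then $C=R_{\rm DF}$.*

*Proof.* Suppose that $R>R_{\rm DF}$ is achievable, and take $(p,s)$ from Theorem 1. Fix $k\le K$ and the cut $\Omega=\{0,\dots,k-1\}$. Let $Q_k(y_k|x_{\ge k})$ be the law of $Y_k$ given $X_{\ge k}$ under $p$. If $x_{\ge k}$ has probability zero, use any row of $W_k$ with that value of $x_{\ge k}$.

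Set $Q=Q_kT_k$, where $T_k$ is the degrading channel of $W^{(k)}$. Each row of $Q$ is a mixture of rows of $W^{(k)}_{\bar\Omega}$, so its entries are at least $w$. Also $\iota=\log(W_k/Q_k)$ involves no output other than $y_k$. The pair $(W^{(k)},Q)$ is therefore admissible, and Theorem 1 gives
$$I_k(p)\ge R-\kappa s\quad(k\le K),\qquad I_{K+1}(p)\ge R+s.$$

Let $\tau=\kappa s/(a+\kappa s)<1$ and $p_\tau=(1-\tau)p+\tau p_0$. Then $\tau a=(1-\tau)\kappa s$ and $\tau b\le(1-\tau)s$. By concavity, for every $k\le K+1$,
$$I_k(p_\tau)\ge(1-\tau)R+\tau R_{\rm DF}>R_{\rm DF}.$$
This contradicts the definition of $R_{\rm DF}$. ∎

### B. Nearly Degraded Networks

Say that a network has *full rank* if, for each $k\le K$ and each $x_{\ge k}$, the distributions $W_k(\cdot|x_{<k},x_{\ge k})$ are linearly independent as $x_{<k}$ varies. This condition is generic when $|\mathcal Y_k|\ge|\mathcal X_0|\cdots|\mathcal X_{k-1}|$ for all $k\le K$.

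Say that *the destination is a bottleneck* if removing its constraint would increase the multihop rate:
$$R_{\rm DF}<\max_p\min_{k\le K}I_k(p). \tag{14}$$

**Theorem 3 (Capacity of Nearly Degraded Networks).** *Let $W^*$ be a regular, physically degraded network of full rank whose destination is a bottleneck. Then every network $W$ sufficiently close to $W^*$ has capacity*
$$C=\max_p\min_{1\le k\le K+1}I(X_0,\dots,X_{k-1};Y_k|X_k,\dots,X_K).$$

*Proof.* We construct degraded recouplings close to $W$. Fix $k\le K$ and $x_{\ge k}$. Let $G$ and $B$ be the matrices of $W(y_k|x)$ and $W(y_{>k}|x)$, with rows indexed by $x_{<k}$. Let $T^*$ be the matrix of the degrading channel of $W^*$, which is positive. Near $W^*$ the matrix $G$ has full row rank, so we may define
$$T=T^*+G^{\mathsf T}(GG^{\mathsf T})^{-1}(B-GT^*). \tag{15}$$
Then $GT=B$, and the rows of $T$ sum to one. Moreover, $T\to T^*$ as $W\to W^*$, so $T$ is a positive channel near $W^*$.

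Collect these matrices into $T_k(y_{>k}|y_k,x_{\ge k})$, and set
$$W^{(k)}(y|x)=W(y|x)+W(y_{<k}|x)\big[W_k(y_k|x)T_k(y_{>k}|y_k,x_{\ge k})-W(y_{\ge k}|x)\big].$$
The bracket sums to zero over $y_{\ge k}$, so the law of $Y_{<k}$ is unchanged. The law of $Y_{\ge k}$ becomes $W_kT_k$, which has the correct marginals because $GT=B$. Thus $W^{(k)}$ is a recoupling of $W$ that is degraded at $k$, and $W^{(k)}\to W^*$ as $W\to W^*$.

Near $W^*$ we may therefore keep $w$ and $\delta$ fixed while $\varepsilon\to0$, so that $\kappa\to0$. Choose $p_0$ attaining the right side of (14) for $W^*$. By continuity, $a$ stays bounded away from zero, while $b\le\log|\mathcal Y_{K+1}|$. Theorem 2 applies. ∎

On this neighborhood the capacity does not depend on the noise correlation. Neither parity forwarding nor any compression scheme can improve on multihop DF there.

*Example.* Let $K$ be arbitrary and all inputs binary. Obtain $Y_1\in\{0,1\}^{K+1}$ by flipping each input independently with probability $\alpha\in(0,1/2)$. Obtain each of $Y_2,\dots,Y_K$ from its predecessor in the same way. The destination receives one bit, with
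$$\Pr(Y_{K+1}=1|y_K)=\tfrac12+\lambda\sum_{j=0}^K2^{\,j-K-2}(2y_{K,j}-1),\qquad0<\lambda\le1.$$
This network is regular and physically degraded, and it has full rank. Under uniform inputs, $I_1,\dots,I_K$ are positive and do not depend on $\lambda$, whereas $\max_pI_{K+1}\to0$ as $\lambda\to0$. Hence (14) holds for small $\lambda$.

The relays' constraints matter as well. Every maximizer of $I_{K+1}$ uses only the two extreme inputs, all zeros and all ones, and so has $I_1=0$. Thus $R_{\rm DF}<\max_pI_{K+1}$.

### C. The Single-Relay Channel

**Corollary 1.** *Let $K=1$ and $|\mathcal Y_1|\ge|\mathcal X_0|$. For Lebesgue-almost every pair $(W_1,T_1)$, the physically degraded channel $W_1T_1$ has a neighborhood on which DF achieves the capacity.*

*Proof.* Regularity and full rank hold almost everywhere, so it remains to verify (14). Let $c(x_1)$ be the capacity of $W_1(\cdot|\cdot,x_1)$. These numbers are convex functions of disjoint blocks of parameters, each with minimum zero, and their level sets have measure zero. They are therefore almost everywhere positive and distinct.

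Every maximizer of $I_1$ then has a constant $X_1$. For such an input, $I_2=I(X_0;Y_2|X_1)<I_1$, because the positive channel $T_1$ ignores $Y_1$ with positive probability. Hence $R_{\rm DF}<\max_pI_1$. ∎

*Example.* Condition (14) cannot be omitted from Theorem 3. Let $X_0\to Y_1\to Y'$ be a cascade of binary symmetric channels with crossover probabilities in $(0,1/2)$. Let $Y_2=(Y',Y'')$, where $Y''$ is the output of an independent positive channel from $X_1$ with distinct rows and capacity above $\log2$. Then $R_{\rm DF}=\max I(X_0;Y_1)$.

An arbitrarily small recoupling makes $I(X_0;Y'|Y_1)$ positive without changing $R_{\rm DF}$. The relay can deliver $Y_1$ losslessly, which achieves $I(X_0;Y_1,Y')>R_{\rm DF}$.

### D. Networks with Independent Noises

Theorem 2 also applies far from physical degradedness, provided that the ratio $b/a$ is small.

**Theorem 4.** *Let $W^*$ be regular and of full rank. Suppose that for each $k\le K$ there is a positive channel $T_k^*$ with*
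$$W^*_{k+1}(y_{k+1}|x)=\sum_{y_k}W_k^*(y_k|x)\,T_k^*(y_{k+1}|y_k,x_{\ge k}).$$
*Suppose also that $I_{K+1}$ has a maximizer $p^*$ of full support with*
$$I_{K+1}(p^*)=\min_{k\le K}I_k(p^*)<\max_p\min_{k\le K}I_k(p).$$
*Then $C=R_{\rm DF}$ on a neighborhood of $W^*$.*

*Proof.* For $W$ near $W^*$, apply (15) with $B$ the matrix of $W_{k+1}$. This gives positive channels $T_k$, close to $T_k^*$, that degrade $W_k$ to $W_{k+1}$. The network $W_1\prod_kT_k$ is a physically degraded recoupling of $W$, with entries bounded below uniformly near $W^*$. Taking $\varepsilon=2$, a single finite $\kappa$ serves throughout a neighborhood.

At $W^*$ we have $R_{\rm DF}=I_{K+1}(p^*)$. Let $p_1$ maximize $\min_{k\le K}I_k$, and put $p_0=(1-\tau)p^*+\tau p_1$. By concavity, $a\ge c\tau$ for some $c>0$. Since $p^*$ is an interior maximum of the smooth function $I_{K+1}$, we have $b=O(\tau^2)$. Fix $\tau>0$ so small that $\kappa b<a$. The strict inequalities $a>0$ and $\kappa b<a$ persist near $W^*$, and Theorem 2 applies. ∎

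*Example.* Let each receiver $k$ observe all $K+1$ binary inputs through copies of a binary channel $E_k$, with all noises independent. Let $c_k$ be the mutual information of $E_k$ under a uniform input. Choose the channels as follows.

- $E_1$ is a positive channel close to a nearly noiseless Z-channel, so that the uniform input is not optimal for it.
- $E_2,\dots,E_K$ each add a very small amount of symmetric noise to their predecessor.
- $E_{K+1}$ is the symmetric channel with $(K+1)c_{K+1}=c_1$. It is a positive degradation of $E_K$, since $E_K$ is close to the identity.

The uniform distribution $p^*$ is the unique maximizer of $I_{K+1}$, and $I_k(p^*)=kc_k$. Thus $I_1=I_{K+1}$ at $p^*$, while $I_2,\dots,I_K$ are larger. Slightly biasing $X_0$ increases $I_1$, so Theorem 4 applies.

Every inner cut has value strictly above $c_1$ at $p^*$. If $E_1$ is now made slightly noisier, we obtain a network with independent noises for which
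$$C=R_{\rm DF}<\max_pI_{K+1}=C_{\rm cut}.$$

### E. The Cut-Set Bound Is Generically Loose

The last result needs no degradedness. Call a regular network *generic* if, for every inner cut $\Omega$ and all $x\ne x'$ with $x_{\bar\Omega}=x'_{\bar\Omega}$, the function $\log[W_{\bar\Omega}(\cdot|x)/W_{\bar\Omega}(\cdot|x')]$ is not additive. Since $|\bar\Omega|\ge2$, additivity imposes a nontrivial polynomial equation on $W$. Generic networks therefore form an open set of full measure.

**Theorem 5.** *Let $W$ be generic. If*
$$C_{\rm cut}<\max_pI_{K+1}(p)\quad\text{and}\quad C_{\rm cut}<\max_p\min_{\Omega\text{ inner}}I_\Omega(p), \tag{16}$$
*then $C<C_{\rm cut}$.*

*Proof.* Mixing the two maximizers in (16) shows that $C_{\rm cut}>0$. Suppose that $R=C_{\rm cut}$ is achievable, and take $(p,s)$ from Theorem 1. If $s>0$, moving $p$ slightly toward the second maximizer in (16) makes every cut value exceed $C_{\rm cut}$. This is impossible, so $s=0$.

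Fix an inner cut, and let $Q$ be the law of $Y_{\bar\Omega}$ given $X_{\bar\Omega}$ under $p$, extended positively where it is undefined. Then
$$0<R\le I_\Omega(p)=\sum_xp(x)\,D\big(W_{\bar\Omega}(\cdot|x)\,\big\|\,Q(\cdot|x_{\bar\Omega})\big).$$
The support of $p$ must therefore contain two letters with the same $x_{\bar\Omega}$. By genericity, $\log(W_{\bar\Omega}/Q)$ fails to be additive for one of them. For that letter, $W_{\bar\Omega}(\cdot|x)$ is not a minimizer of the problem defining $\gamma_x$ in (13). Theorem 1 with the network (13) and $s=0$ gives $R<I_\Omega(p)$.

Thus every inner cut has slack at $p$. Moving $p$ slightly toward the first maximizer in (16) makes every cut value exceed $C_{\rm cut}$, a contradiction. ∎

Let $W^*$ satisfy the hypotheses of Theorem 3 together with $R_{\rm DF}<\max_pI_{K+1}$, as in the example of Section V-B. At $W^*$ we have $C_{\rm cut}=R_{\rm DF}$. Also $I_\Omega\ge I_k$ for $k=\min\bar\Omega$, so (14) implies the second condition in (16). Both conditions in (16) persist near $W^*$. Hence
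$$C=R_{\rm DF}<C_{\rm cut}$$
on an open subset of full measure in a neighborhood of $W^*$.

## VI. Conclusions

This paper determines the capacity of open sets of relay networks with any number of relays. The formula of Cover–El Gamal and Xie–Kumar does not require exact physical degradedness. When the destination is a bottleneck, the cost of forwarding noise outweighs the benefit of a small departure from degradedness, and multihop DF remains optimal even where the cut-set bound is not achievable.

The results are restricted to finite alphabets and positive transition probabilities. The constant (12) is explicit but large, so the neighborhoods it guarantees are small. The capacity of general networks is not determined here. Two natural further steps are a Gaussian version of Theorem 1 and a stability theorem for the parity forwarding protocols of [5], in which different receivers are strongest for different messages.

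## References

[1] E. C. van der Meulen, "Three-terminal communication channels," *Adv. Appl. Probab.*, vol. 3, 1971.

[2] T. M. Cover and A. El Gamal, "Capacity theorems for the relay channel," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

[3] L.-L. Xie and P. R. Kumar, "An achievable rate for the multiple-level relay channel," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[4] G. Kramer, M. Gastpar, and P. Gupta, "Cooperative strategies and capacity theorems for relay networks," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[5] P. Razaghi and W. Yu, "Parity forwarding for multiple-relay networks," arXiv:0711.2712, 2007.

[6] S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, "Noisy network coding," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[7] M. Aleksic, P. Razaghi, and W. Yu, "Capacity of a class of modulo-sum relay channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[8] X. Wu, L. P. Barnes, and A. Özgür, "'The capacity of the relay channel': Solution to Cover's problem in the Gaussian case," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

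[9] J. Liu and A. Özgür, "Capacity upper bounds for the relay channel via reverse hypercontractivity," *IEEE Trans. Inf. Theory*, vol. 66, 2020.

[10] A. El Gamal, A. Gohari, and C. Nair, "A strengthened cutset upper bound on the capacity of the relay channel and applications," arXiv:2101.11139, 2021.

[11] Y. Steinberg, "Degradedness under cooperation," arXiv:2501.08987, 2025.

[12] J. Ponniah, "The capacity of the relay channel," arXiv:2609.15709, 2026.

[13] C. H. M. Shiu, "Counterexample to a proposed capacity characterization of the relay channel," arXiv:2609.18727, 2026.

[14] H. Sato, "An outer bound to the capacity region of broadcast channels," *IEEE Trans. Inf. Theory*, vol. 24, 1978.

[15] U. Hadar, J. Liu, Y. Polyanskiy, and O. Shayevitz, "Communication complexity of estimating correlations," arXiv:1901.09100, 2019.

[16] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.

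[17] T. S. Han, "Nonnegative entropy measures of multivariate symmetric correlations," *Inf. Control*, vol. 36, 1978.

[18] I. Csiszár, "I-divergence geometry of probability distributions and minimization problems," *Ann. Probab.*, vol. 3, 1975.
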